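\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bs}{\boldsymbol}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\bs\mu}
\newcommand{\n}{\bs\nu}
\newcommand{\g}{\bs\gamma}
\newcommand{\x}{\bs x}
\newcommand{\F}{\bs F}
\newcommand{\J}{\bs J}
\newcommand{\M}{\bs M}
\newcommand{\X}{\bs X}
\newcommand{\Y}{\bs Y}
\newcommand{\one}{\bs 1}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\ba}{{\bar a}}
\newcommand{\bb}{{\bar b}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

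\begin{document}
\title{Stable and Critical Cascades on Graphs with Community Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the size of a threshold cascade on the configuration model with finitely many communities, without assuming that the mean-field fixed point is stable. Under a first moment condition alone, we identify the exact set of possible limits of the fraction of adopters. This gives a necessary and sufficient condition for the mean-field prediction to hold. When the communities interact irreducibly and the degrees have slightly more than two moments, we also find the asymptotic distribution of the cascade size. One formula, a first passage probability for an explicit Gaussian process, covers stable fixed points, critical fixed points of any order, and arbitrarily many successive bottlenecks. As consequences, we resolve two conjectures of Moharrami, Subramanian, Liu and Lelarge: their differential equation approximation holds for unbounded degrees, while their conjectured stopping point is in general wrong at criticality.
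\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
This paper concerns the final size of a cascade in the threshold model \cite{Granovetter,Watts}, in which a vertex permanently adopts a new behavior once the number of adopters among its neighbors exceeds its threshold. The network is a configuration model with several communities. A branching heuristic produces a monotone map $\F$ on a finite-dimensional cube and a function $\Phi$. It predicts that the number $I_n$ of vertices that never adopt is close to $n\Phi(\m_*)$, where $\m_*$ is the greatest fixed point of $\F$.

Moharrami, Subramanian, Liu and Lelarge \cite[Theorem 8.5]{MSLL} proved this prediction when the Perron--Frobenius eigenvalue of the Jacobian of $\F$ at $\m_*$ is smaller than $1$. Otherwise they obtain a one-sided bound, and they conjecture that the cascade stops at the first fixed point whose eigenvalue is at most $1$ \cite[Section 12]{MSLL}. The excluded case contains the tipping points, where a small change in the seeding turns a contained cascade into a global one.

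We remove the stability assumption. Call a fixed point \emph{accessible} if it can be reached from $\one$ by a decreasing path along which $\F(\n)\le\n$. Theorem~\ref{thm:limits} shows that the final state is always close to an accessible fixed point, and that every accessible fixed point is attained by some sequence of networks with the same limiting statistics. It needs only convergence of the degree distribution and of its mean.

Our main result, Theorem~\ref{thm:main}, says how the cascade chooses among these points and how it fluctuates around them. It states that, uniformly in $y$,
\[
\prob(I_n\ge yn)=\prob\Big(\sup_{z\ge y}\big\{\sqrt n\,\Delta_n(z)+Z(\pi(z))\big\}>0\Big)+o(1).
\]
Here $\Delta_n$ is a deterministic function computed from the degrees, $\pi(z)$ is an accessible fixed point, and $Z$ is a Gaussian process whose covariance is a vertex term minus an edge term. No rate of convergence of the degree distribution is assumed. At a stable fixed point the formula is a central limit theorem. At a critical one it gives the probability of passing the bottleneck, and in Section~\ref{sec:example} it yields a two-community counterexample to the conjecture above. The theorem requires an irreducible Jacobian, $\m_*$ in the open cube, and a bounded $d^2\log^2d$ moment of the degrees. If $\F$ has fixed points on the boundary of the cube, it applies to levels $y$ above them. Outside this setting we determine the possible limits, but not their probabilities.

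We also prove that the trajectory of the process follows the mean-field ODEs without a bound on the degrees, as conjectured in \cite[Remark 8.6]{MSLL} (Theorem~\ref{thm:ode}), and that the cascade leaves a fixed point with eigenvalue larger than $1$ once the number of seeded half-edges diverges (Theorem~\ref{thm:contagion}).

\medskip
\noindent{\bf Proof Technique:}
We give the half-edges independent uniform labels and run one clock for each type of half-edge. The state of the exploration is then the value of a sum of independent random fields at the vector of clocks. A uniform law of large numbers forces the clocks along a decreasing path on which $\F(\n)\le\n$, with no need for truncation or Lipschitz estimates.

For the distribution there are two obstacles. The clocks move in several dimensions, and they are correlated with the field. We handle the first by a Lagrange multiplier identity, which reduces the stopping condition to one scalar inequality at each level. For the second, we use that the exponential spacings of the clocks are independent of the graph. The multiplier combination of the field splits into the fluctuation we want and an independent clock noise, whose variance does not depend on the path taken. Dividing characteristic functions then identifies the limit.

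\medskip
\noindent{\bf Related Works:}
For one community, laws of large numbers are given in \cite{BaloghPittel,Amini,Lelarge}. Janson and Luczak introduced the continuous-time exploration that our labels extend \cite{JL07}. In \cite{JL08} they proved a central limit theorem for the $k$-core and found its law at a single quadratic tangency, assuming all exponential moments of the degrees. Janson \cite{Janson09} transferred this to bootstrap percolation on regular graphs, so the possibility of a random limit is known for one community. Central limit theorems for other one-dimensional threshold processes appear in \cite{ABC,ACS}, and critical windows for growing degrees in \cite{Rodionov}. Our passage from multigraphs to simple graphs follows the planted edge argument of \cite{JL08}.

For several types of vertices, the closest result besides \cite{MSLL} is due to Detering, Meyer-Brandis, Panagiotou and Ritter \cite{DMPR}. In a directed block model with independent edges, they bound the final size between the values at two fixed points, which correspond to our greatest and least accessible points. Our deterministic comparison arguments are of the same kind as theirs. Their bounds leave open what happens when the two points differ. Stable fixed points of general message passing schemes are treated in \cite{CLR}, a criterion for a surviving core to be determined by the local limit in \cite{DPS}, block models with growing degrees in \cite{TGL}, and Gaussian limits for multitype Reed--Frost epidemics in \cite{Neal}.

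\medskip
\noindent{\bf Organization:}
Section~\ref{sec:model} defines the model and Section~\ref{sec:mf} studies the mean-field map. Section~\ref{sec:markov} constructs the exploration, and Section~\ref{sec:ode} treats its trajectory. The two theorems on the final size are in Section~\ref{sec:asym}. Section~\ref{sec:contagion} covers unstable fixed points, Section~\ref{sec:example} gives examples, and Section~\ref{sec:open} lists what remains open. The more technical proofs are in the appendix.

\medskip
\noindent{\bf Notation:}
Vectors are bold and $|\cdot|$ is the $\ell^1$ norm. Inequalities between vectors, including strict ones, hold in every coordinate. A point is \emph{interior} if it lies in the open unit cube. We write $Bi(u;d,p)$ for binomial probabilities, and $o_p(1)$ for a term that tends to $0$ in probability.

\section{Mathematical Model}\label{sec:model}
There are $n$ vertices, divided among a fixed finite number of communities. A half-edge has \emph{type} $a=(j\gets j')$ if it lies in community $j$ and is to be paired with a half-edge in community $j'$. We write $\ba=(j'\gets j)$, and $\mathcal E$ for the set of types in use.

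Each vertex has a \emph{class} $c$ in a countable set $\mathcal C$. The class specifies a community, a degree vector $\bs d_c\in\mathbb Z_+^{\mathcal E}$, a threshold $K_c\in\mathbb Z_+$ and a seeding probability $\alpha_c$. We take $\mathcal C$ to contain all classes with $\alpha_c\in\{0,1\}$. The model of \cite{MSLL} is the case where $K_c$ and $\alpha_c$ are functions of the community and the degrees.

Let $p_{n,c}$ be the fraction of vertices in class $c$, and let $m_a=n\lambda_{n,a}$ be the number of half-edges of type $a$. We assume $m_a=m_\ba$, with $m_a$ even if $a=\ba$. The multigraph is formed by matching type $a$ with type $\ba$ uniformly at random, independently for different pairs $\{a,\ba\}$. Vertices are seeded independently. Seeds are active, and any other vertex becomes active once more than $K_c$ of its edges lead to active vertices. Let $I_n$ be the number of vertices that never become active.

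\begin{definition}
The sequence of models is \emph{regular} if $p_{n,c}\to p_c$ for a probability distribution $p$, and $\lambda_{n,a}\to\lambda_a:=\sum_cp_cd_{c,a}\in(0,\infty)$ for all $a$. It satisfies the \emph{moment condition} if also
\[
\sup_n\sum_cp_{n,c}\,|\bs d_c|^2\log^2(2+|\bs d_c|)<\infty .
\]
\end{definition}

Regularity is assumed throughout, and it makes the degrees uniformly integrable. Statements that hold with high probability carry over to the uniform simple graph whenever the multigraph is simple with probability bounded away from $0$; see \cite{Janson14} for the conditions.

\section{Mean-Field Approximation}\label{sec:mf}
Take a vertex of class $c$, decide whether it is a seed, and give its half-edges independent uniform labels in $(0,1)$. For $\n\in[0,1]^{\mathcal E}$, a half-edge of type $a$ is \emph{hit at} $\n$ if its label is at least $\nu_a$. Let $\chi_c(\n)$ indicate that the vertex is not a seed and has at most $K_c$ hit half-edges. Let $h_{c,a}(\n)$ be $\chi_c(\n)$ times the number of its half-edges of type $a$ that are not hit. For $\bs u\le\bs d_c$ with $|\bs u|\le K_c$, put
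\begin{align*}
i_{c,\bs u}(\n)&=p_c(1-\alpha_c)\prod_aBi(u_a;d_{c,a},1-\nu_a),\qquad
\Phi(\n)=\sum_{c,\bs u}i_{c,\bs u}(\n)=\sum_cp_c\,\E\chi_c(\n),\\
F_a(\n)&=\sum_c\frac{p_cd_{c,\ba}}{\lambda_a}(1-\alpha_c)\,
\prob\Big(\sum_b\mathrm{Bin}\big(d_{c,b}-1_{\{b=\ba\}},1-\nu_b\big)\le K_c\Big),
\end{align*}
with independent binomials. This is the mean-field map of \cite{MSLL}. Singling out one half-edge gives
\begin{equation}\label{eq:h}
h_a(\n):=\sum_cp_c\,\E h_{c,a}(\n)=\sum_{c,\bs u}(d_{c,a}-u_a)\,i_{c,\bs u}(\n)=\lambda_a\nu_aF_\ba(\n).
\end{equation}
The functions $\F_n$, $\Phi_n$, $h_{n,a}$ are defined in the same way from $p_{n,c}$. All of these are continuous and nondecreasing, and they converge uniformly to $\F$, $\Phi$, $h_a$. Under the moment condition they converge in $C^1$, since the derivatives of the term of class $c$ are $O(p_{n,c}|\bs d_c|^2)$. We write $\J=(\partial_bF_a)_{a,b}$ for the Jacobian and $\zeta(\n)$ for its spectral radius.

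\begin{definition}
A path $\g$ in the cube is \emph{admissible} if it is continuous and nonincreasing, starts at $\one$, and satisfies $\F(\g)\le\g$ throughout. A fixed point of $\F$ is \emph{accessible} if it is the endpoint of an admissible path. The set of accessible fixed points is denoted by $\R$.
\end{definition}

Monotone paths can be parametrized by $\ell^1$ length, so they form a compact family.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\roman*)]
\item Let $\g$ be admissible. Suppose that for each $a$, either $F_a(\n)>\nu_a$ or $\gamma_a\ge\nu_a$ throughout. Then $\g\ge\n$ throughout.
\item The set $\R$ is compact. Its greatest element is the greatest fixed point $\m_*$. Its least element is $\m_-=\lim_{\eps\downarrow0}\n^\eps$, where $\n^\eps$ is the greatest fixed point of $(1-\eps)\F$.
\item If $\F$ is differentiable at a fixed point $\m$ and $\zeta(\m)<1$, then $\m_-\ge\m$. In particular, $\R=\{\m_*\}$ if this holds for $\m=\m_*$.
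\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{pf:basic}.\end{proof}

At an interior point, $J_{ab}>0$ if and only if some class with $p_c(1-\alpha_c)>0$ and $K_c\le|\bs d_c|-2$ carries two distinct half-edges of types $\ba$ and $b$. For two communities, $\J$ is thus irreducible when each community has such a class with both internal and external half-edges. (We call a $1\times1$ matrix irreducible if it is positive.) Irreducibility implies $\nabla\Phi>\bs0$ in the open cube.

\begin{definition}\label{def:nondeg}
A regular sequence is \emph{nondegenerate} if the moment condition holds, $\J$ is irreducible in the open cube, and $\m_*$ is interior. Let $y_0$ be the largest value of $\Phi$ at a fixed point on the boundary of the cube, or $-\infty$ if there is none. Then $y_0<\Phi(\m_*)$. We fix $y_1\in(y_0,\Phi(\m_*)]$ and set
\[
\B=\{\m\in\R:\Phi(\m)\ge y_1\},
\]
a compact set of interior points.
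\end{definition}

There are no fixed points on the boundary when $\F(\bs0)>\bs0$ and $\F(\one)<\one$. This holds, for instance, for Poisson degrees with all seeding probabilities in $(0,1)$.

\begin{lemma}\label{lem:chain}
For a nondegenerate sequence, the following hold.
\begin{enumerate}[label=(\roman*)]
\item Suppose $\x\le\x'$, $\F(\x)\ge\x$ and $\F(\x')\le\x'$. If one of the two points is interior and they agree in some coordinate, then $\x=\x'$.
\item An admissible path either stays strictly above a given $\m\in\B$ or passes through it. No other point of the path has $\Phi=\Phi(\m)$. Hence $\B$ is totally ordered, and $\Phi$ is injective on $\B$.
\item If $\F(\n)\ge\n$ and $\Phi(\n)\ge\max\{y_1,\Phi(\m_-)\}$, then $\n\in\B$.
\item For $\m\in\B$ we have $\zeta(\m)\le1$, with equality unless $\m=\m_-$. The equations
\begin{equation}\label{eq:mult}
\bs\ell\,(\Id-\J(\m))=\theta\,\nabla\Phi(\m),\qquad\sum_a\ell_a=1
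\end{equation}
have a unique solution $(\bs\ell,\theta)$, continuous in $\m$. It has $\bs\ell>\bs0$ and $\theta\ge0$, with $\theta=0$ exactly when $\zeta(\m)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{pf:chain}.\end{proof}

\section{Markov Process of Adoption}\label{sec:markov}
We realize the process of \cite[Section 4]{MSLL} using labels. Choose the seeds, label all half-edges independently, and set a vector of clocks to $\M(0)=\one$. A half-edge is \emph{live} until it is paired, and \emph{active} if its vertex is active. Step $k$ is as follows.
\begin{enumerate}
\item Choose a live active half-edge uniformly at random, the \emph{source}. Say it has type $\ba$, and set $a_k=a$.
\item Among the $\Lambda_k$ live half-edges of type $a$ other than the source, take the one with the largest label. Pair it with the source, and lower $M_a$ to this label.
\item Activate the vertex of the partner if more than $K_c$ of its half-edges have now been paired.
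\end{enumerate}
Let $\T$ be the number of steps after which no live active half-edge remains.

Given the past, the labels of the live half-edges of type $a$ are independent and uniform on $(0,M_a)$. So the partner is uniform, and $M_a$ is multiplied by $\exp(-E_k/\Lambda_k)$, where $E_k$ is a standard exponential variable independent of the partner and of the past. Therefore the pairs have the law of the configuration model, and
\begin{equation}\label{eq:indep}
\text{the $E_k$ are i.i.d.\ and independent of the seeds and of the sequence of pairs.}
\end{equation}

After step $k$, let $L_a(k)$ count the live half-edges of type $a$. Let $H_a(k)$ count those at inactive vertices, and put $A_a=L_a-H_a\ge0$. Let $I(k)$ count the inactive vertices, and let $I_{c,\bs u}(k)$ count those of class $c$ with $u_a$ paired half-edges of each type $a$. At time $\T$ every edge at an active vertex has been revealed, so $I(\T)=I_n$.

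A half-edge of an inactive vertex is never a source, so it is paired exactly when its clock reaches its label. Writing $\chi_v,h_{v,a}$ for the functions of Section~\ref{sec:mf} at vertex $v$, we get the exact identities
\begin{equation}\label{eq:exact}
I(k)=\sum_v\chi_v(\M(k)),\qquad H_a(k)=\sum_vh_{v,a}(\M(k)),
\end{equation}
and likewise for $I_{c,\bs u}$. Define the \emph{state} $\bs S=((I_{c,\bs u}),(L_a))$ and the \emph{profile} $\bs\sigma(\n)=((i_{c,\bs u}(\n)),(\lambda_a\nu_a\nu_\ba))$.

\begin{lemma}\label{lem:lln}
Uniformly in $k\le\T$, we have $|\bs S(k)/n-\bs\sigma(\M(k))|=o_p(1)$ and
\begin{equation}\label{eq:A}
A_\ba(k)/n=\lambda_aM_\ba(k)\big(M_a(k)-F_a(\M(k))\big)+o_p(1).
\end{equation}
\end{lemma}
\begin{proof}
The sums in \eqref{eq:exact}, divided by $n$, converge in probability at each fixed $\n$, by uniform integrability. They are monotone in $\n$ and their limits are continuous, so the convergence is uniform in $\n$. The same applies to $I_{c,\bs u}$, which is a linear combination of monotone counts. All but finitely many classes carry arbitrarily little mass, so the convergence holds in $\ell^1$.

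Consider a step on the pair $\{a,\ba\}$. If $a\ne\ba$, then $L_a$ falls by $1$ and $\log(M_aM_\ba)$ falls by $E_k/L_a$. If $a=\ba$, they fall by $2$ and by $2E_k/(L_a-1)$. In both cases the decrements of $\log L_a$ and $\log(M_aM_\ba)$ differ by a term with mean and variance $O(L_a^{-2})$. Kolmogorov's inequality gives $L_a/m_a=M_aM_\ba+o_p(1)$ while $L_a\ge\eps n$. Afterwards both sides are $O(\eps)$, by monotonicity. Finally, \eqref{eq:A} follows from \eqref{eq:h}.
\end{proof}

\section{Convergence to ODEs}\label{sec:ode}
Put $t(\n)=\frac12\sum_a\lambda_a(1-\nu_a\nu_\ba)$. Each step removes two half-edges, so $k/n=t(\M(k))+o_p(1)$. The next theorem is the statement conjectured in \cite[Remark 8.6]{MSLL}.

\begin{theorem}\label{thm:ode}
Suppose that $\dot\g=\F(\g)-\g$, $\g(0)=\one$, has a unique solution in the cube. This is the case if $\m_*<\one$, or if $\sum_cp_c|\bs d_c|^2<\infty$. For $0\le\tau<t(\m_*)$, let $\n_\tau$ be the point of the trajectory with $t(\n_\tau)=\tau$. Then $\T\ge\tau n$ with high probability, and $\bs S(\lfloor\tau n\rfloor)/n\to\bs\sigma(\n_\tau)$ in probability.
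\end{theorem}
\begin{proof}See Appendix~\ref{pf:ode}.\end{proof}

\section{Asymptotic Behavior of the Cascade}\label{sec:asym}
\subsection{The Set of Possible Limits}
Equation \eqref{eq:A} constrains $M_a$ only while $M_\ba>0$. The following lemma shows that this loss is harmless.

\begin{lemma}\label{lem:repair}
Let $\g$ be a continuous nonincreasing path from $\one$ with $\gamma_\ba(\gamma_a-F_a(\g))\ge0$ for all $a$, with equality at its endpoint. Then there is an admissible path $\tilde\g\ge\g$ such that the endpoints of $\g$ and $\tilde\g$ have the same profile, which is the profile of some $\m\in\R$.
\end{lemma}
\begin{proof}See Appendix~\ref{pf:repair}.\end{proof}

\begin{theorem}\label{thm:limits}
Consider any regular sequence, with limit $p$.
\begin{enumerate}[label=(\roman*)]
\item We have $\min_{\m\in\R}|\bs S(\T)/n-\bs\sigma(\m)|=o_p(1)$. In particular, the distance from $I_n/n$ to $\Phi(\R)$ tends to $0$ in probability.
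\item For every $\m\in\R$ there is a regular sequence with limit $p$ for which $I_n/n\to\Phi(\m)$ in probability.
\end{enumerate}
Consequently, $I_n/n\to\Phi(\m_*)$ in probability for all regular sequences with limit $p$ if and only if $\Phi(\m_-)=\Phi(\m_*)$.
\end{theorem}
\begin{proof}
(i) Join $\M(0),\dots,\M(\T)$ by segments. One step changes $L_a$ by at most $2$, so monotonicity extends the inequality $M_\ba(M_a-F_a(\M))\ge-o_p(1)$ from Lemma~\ref{lem:lln} to the whole polygon. At its endpoint all $A_a$ vanish. By compactness, the polygon is within $o_p(1)$ of the set of paths in Lemma~\ref{lem:repair}, and (i) follows.

(ii) Put $\bs\psi=\m+\delta(\one-\m)$. For each $a$, add to $p$ a mass $\eps\lambda_a$ of vertices with a single half-edge, of type $\ba$. Let a fraction $1-\psi_a$ of them have seeding probability $1$ and the rest $0$, and normalize. The new mean-field map is
\[
\F^{\eps,\delta}=(\F+\eps\bs\psi)/(1+\eps).
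\]
Realize this model on $n$ vertices by rounding down. Repair the balance and parity of the $m_a$ with $o(n)$ unseeded vertices of degree one, and fill up with isolated vertices.

We first show that $\m$ is the greatest fixed point of $\F^{\eps,0}$. Any fixed point $\n\ge\m$ has $\F(\n)-\n=\eps(\n-\m)$. Lemma~\ref{lem:basic}(i), applied to an $\F$-admissible path ending at $\m$, gives $\m\ge\n$. It follows that the greatest fixed point $\m_*^{\eps,\delta}$ of $\F^{\eps,\delta}$ decreases to $\m$ as $\delta\downarrow0$. By (i), $I_n/n\le\Phi(\m_*^{\eps,\delta})+O(\eps)$ with high probability.

For the lower bound, let $D=\{a:\mu_a=1\}$. If $a\in D$ then $F^{\eps,\delta}_a(\m)=1$. So a vertex carrying a half-edge $e$ of type $\ba$ is not a seed, and at most $K_c$ of its other half-edges have types outside $D$. While the clocks in $D$ equal $1$, this vertex can only be activated after $e$ is paired. Thus $e$ is never a source, and the clocks in $D$ stay at $1$. For $a\notin D$ we have $F^{\eps,\delta}_a(\m)>\mu_a$. By Lemma~\ref{lem:basic}(i), the paths $\tilde\g$ obtained from limits of the polygon stay above $\m$. Hence $I_n/n\ge\Phi(\m)-O(\eps)$ with high probability.

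Now choose $\eps_j,\delta_j\to0$ with $\m_*^{\eps_j,\delta_j}\to\m$, and let $j\to\infty$ slowly with $n$.
\end{proof}

By Lemma~\ref{lem:basic}(iii), this theorem contains the stable case treated in \cite{MSLL}. The rest of this section assumes that the sequence is nondegenerate.

\subsection{Reduction to One Dimension}
Define
\[
\Delta_n(z)=\max\Big\{\min_a\big(F_{n,a}(\n)-\nu_a\big):\ \n\in[0,1]^{\mathcal E},\ \Phi_n(\n)=z\Big\},
\]
with $\max\emptyset=-\infty$. In view of Lemma~\ref{lem:basic}(i), this measures the strongest barrier that the cascade faces when a fraction $z$ of the vertices is still inactive. Let $\pi(z)$ be a point of $\B$ whose value of $\Phi$ is nearest to $z$.

\begin{lemma}\label{lem:reduce}
Let $\m\in\B$, $z_n\to\Phi(\m)$ and $\x_n\to\m$. There are $(\bs\ell_n,\theta_n)\to(\bs\ell(\m),\theta(\m))$ with $\sum_a\ell_{n,a}=1$ such that, for large $n$,
\begin{equation}\label{eq:reduce}
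\Delta_n(z_n)=\bs\ell_n\cdot(\F_n(\x_n)-\x_n)+\theta_n\,(\Phi_n(\x_n)-z_n).
\end{equation}
Moreover, $\Delta_n(z_n)$ is attained at a point $\n_n\to\m$ with $\F_n(\n_n)-\n_n=\Delta_n(z_n)\one$.
\end{lemma}
\begin{proof}See Appendix~\ref{pf:reduce}.\end{proof}

\subsection{The Continued Process}
We need the fluctuations at all points of $\B$, including those that the cascade does not reach. Replacing each $E_l$ by its mean gives the averaged clocks and their error,
\[
X_a(k)=\exp\Big(-\sum_{l\le k,\;a_l=a}\frac1{\Lambda_l}\Big),\qquad
\xi_a(k)=\sqrt n\log\frac{M_a(k)}{X_a(k)}=-\sqrt n\sum_{l\le k,\;a_l=a}\frac{E_l-1}{\Lambda_l}.
\]
Let $\m^0=\min\B$ and $Q=\{\n:\n\ge\m^0/2\}$. Choose even integers $R_n=o(n)$ with $R_n\gg\sqrt n+n\|\F_n-\F\|_\infty$. If $\X(\T)\in Q$, add $R_n$ live active half-edges of each type $a$, with fresh labels uniform on $(0,M_a(\T))$, and go on. Quantities at time $\T$ refer to the state before this addition. Let $\T'$ be the first time at which $\X$ leaves $Q$ or the active half-edges run out for the second time. Both \eqref{eq:indep} and \eqref{eq:exact} remain valid. Let $\mathcal G$ be the $\sigma$-field generated by the seeds and the sequence of pairs.

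Write $\bs g_n=(\Phi_n,(h_{n,a})_a)$ and $\bs g=(\Phi,(h_a)_a)$, and define
\begin{align*}
\bs G_n(\n)&=n^{-1/2}\Big(\sum_v\big(\chi_v(\n),(h_{v,a}(\n))_a\big)-n\bs g_n(\n)\Big),\\
\Y(k)=(Y_0(k),(Y_a(k))_a)&=n^{-1/2}\Big(\big(I(k),(H_a(k))_a\big)-n\bs g_n(\X(k))\Big).
\end{align*}
The processes $\X$ and $\Y$ are $\mathcal G$-measurable.

Up to time $\T'$, every $L_a$ is of order $n$. As in Lemma~\ref{lem:lln}, each step changes $\log L_a$ and $\log(X_aX_\ba)$ by the same amount, up to $O(n^{-2})$. With \eqref{eq:h}, this gives
\begin{equation}\label{eq:Aexact}
A_a(k)=m_aX_a\big(X_\ba-F_{n,\ba}(\X)\big)-\sqrt n\,Y_a(k)+O(1)\qquad\text{for }k\le\min\{\T,\T'\}.
\end{equation}
For $\T<k\le\T'$ the right-hand side has the additional term $R_n(X_aX_\ba)(k)/(X_aX_\ba)(\T)$, which is positive and of order $R_n$.

\begin{lemma}\label{lem:tight}
Uniformly in $k\le\T'$,
\begin{equation}\label{eq:Y}
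\Y(k)=\bs G_n(\X(k))+\sum_bX_b(k)\,\xi_b(k)\,\partial_b\bs g(\X(k))+o_p(1).
\end{equation}
The process $\Y$ is bounded in probability, and it is asymptotically equicontinuous as a function of $\X(k)$. The polygon through $\X(0),\dots,\X(\T')$ is within $o_p(1)$ of an admissible path that passes through every point of $\B$.
\end{lemma}
\begin{proof}See Appendix~\ref{pf:tight}.\end{proof}

\subsection{The Gaussian Process}
For $\m\in\B$, take $(\bs\ell,\theta)$ from \eqref{eq:mult} and set
\[
w_a=\frac{\ell_\ba}{\lambda_a\mu_a},\qquad W_c(\m)=\theta\chi_c(\m)+\sum_aw_ah_{c,a}(\m).
\]
For $\m\ge\m'$ in $\B$, with primes marking quantities at $\m'$, define
\begin{align*}
\Sigma_{\rm v}(\m,\m')&=\sum_cp_c\Cov\big(W_c(\m),W_c(\m')\big),\\
\Sigma_{\rm e}(\m,\m')&=\frac12\sum_a\lambda_a(w_a+w_\ba)(w'_a+w'_\ba)\,\mu'_a\mu'_\ba\,(1-\mu_a\mu_\ba),
\end{align*}
and $\Sigma=\Sigma_{\rm v}-\Sigma_{\rm e}$. In $\Sigma_{\rm v}$, both variables use the same labels and the same seeding decision. Let $k(\m)$ be the first $k\le\T'$ that minimizes $|\X(k)-\m|$, and put $Z_n(\m)=(\theta,\bs w)\cdot\Y(k(\m))$.

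\begin{lemma}\label{lem:gauss}
In the uniform norm on $\B$, $Z_n$ converges in distribution to a continuous centered Gaussian process $Z$ with covariance $\Sigma$.
\end{lemma}
\begin{proof}
Tightness and asymptotic equicontinuity follow from Lemma~\ref{lem:tight}, so we identify the finite-dimensional limits. By \eqref{eq:h}, \eqref{eq:mult} and $\F(\m)=\m$,
\begin{equation}\label{eq:kappa}
\kappa_b:=\mu_b\,(\theta,\bs w)\cdot\partial_b\bs g(\m)
=\mu_b\big(w_b\lambda_b\mu_\bb+\ell_b\big)=\lambda_b\mu_b\mu_\bb\,(w_b+w_\bb).
\end{equation}
In particular $\kappa_b=\kappa_\bb$. Put $\Gamma_n(\m)=\sum_b\kappa_b\xi_b(k(\m))$. Then \eqref{eq:Y} gives
\begin{equation}\label{eq:split}
(\theta,\bs w)\cdot\bs G_n(\m)=Z_n(\m)-\Gamma_n(\m)+o_p(1).
\end{equation}
By Lindeberg's theorem, the left-hand side is asymptotically Gaussian with covariance $\Sigma_{\rm v}$.

Given $\mathcal G$, the variables $\Gamma_n(\m)$ are sums of independent centered exponentials with weights $O(n^{-1/2})$. For $\m\ge\m'$, their conditional covariance is
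\[
n\sum_{l\le\min\{k(\m),k(\m')\}}\kappa_{a_l}\kappa'_{a_l}\Lambda_l^{-2}.
\]
For $a=a_l$, the quantity $1/\Lambda_l$ is the decrement of $\log X_a$, and $\Lambda_l/n=\lambda_aX_aX_\ba+o(1)$. So this is a Riemann sum for the left-hand side of
\begin{equation}\label{eq:path}
\sum_a\int\frac{\kappa_a\kappa'_a}{\lambda_a\gamma_a\gamma_\ba}\,d(-\log\gamma_a)
=\frac12\sum_a\frac{\kappa_a\kappa'_a}{\lambda_a}\Big(\frac1{\mu_a\mu_\ba}-1\Big)=\Sigma_{\rm e}(\m,\m').
\end{equation}
This identity holds for every monotone path $\g$ from $\one$ to $\m$: by the symmetry of $\kappa$, the terms $a$ and $\ba$ combine into the differential of $1/(\gamma_a\gamma_\ba)$. Hence the conditional characteristic function of $\Gamma_n$ converges in probability to that of a Gaussian vector with covariance $\Sigma_{\rm e}$.

Since $Z_n$ is $\mathcal G$-measurable, \eqref{eq:split} shows that for any finite set of points of $\B$ and any real vector $\bs s$,
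\[
e^{-\bs s^{\top}\Sigma_{\rm v}\bs s/2}=\E\big[e^{\mathrm i\bs s\cdot Z_n}\big]\,e^{-\bs s^{\top}\Sigma_{\rm e}\bs s/2}+o(1).\qedhere
\]
\end{proof}

Although $\Sigma$ is a difference, it never degenerates.

\begin{lemma}\label{lem:positive}
We have $\Sigma(\m,\m)>0$ for all $\m\in\B$. There is a constant $C$ such that, for all $\eps>0$ and all functions $\beta:\B\to[-\infty,\infty)$ bounded above,
\[
\prob\big(|\sup\nolimits_{\B}(\beta+Z)|\le\eps\big)\le C\eps .
\]
\end{lemma}
\begin{proof}See Appendix~\ref{pf:positive}.\end{proof}

\subsection{The Distribution of the Final Size}
\begin{theorem}\label{thm:main}
For a nondegenerate sequence and $y_1$ as in Definition~\ref{def:nondeg},
\[
\sup_{y\ge y_1}\bigg|\prob(I_n\ge yn)-\prob\Big(\sup_{z\ge y}\big\{\sqrt n\,\Delta_n(z)+Z(\pi(z))\big\}>0\Big)\bigg|\longrightarrow0 .
\]
If $\F$ has no fixed point on the boundary of the cube, we may take $y_1=0$. The same conclusion holds for the uniform simple graph with the given degrees.
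\end{theorem}
\begin{proof}
It suffices to treat a convergent sequence $y_n\to y$ with $y_n\ge y_1$.

Suppose $y<\Phi(\m_-)$. The first probability tends to $1$ by Theorem~\ref{thm:limits}. For small $\eps$, the point $\n^\eps$ of Lemma~\ref{lem:basic} is interior, with $\F(\n^\eps)>\n^\eps$ and $\Phi(\n^\eps)>y$. So $\sqrt n\,\Delta_n(\Phi_n(\n^\eps))\to\infty$, and the second probability also tends to $1$.

Now let $y\ge\Phi(\m_-)$, and put $\Theta_n=\sup_{z\ge y_n}\{\sqrt n\,\Delta_n(z)+Z_n(\pi(z))\}$. We claim that for each $\eps>0$,
\begin{equation}\label{eq:two}
\prob(I_n\ge y_nn,\ \Theta_n<-\eps)\to0,\qquad\prob(I_n<y_nn,\ \Theta_n>\eps)\to0 .
\end{equation}
The supremum is a $1$-Lipschitz function of $Z_n$, whatever the drift. So \eqref{eq:two} and Lemmas~\ref{lem:gauss} and~\ref{lem:positive} prove the theorem for the multigraph.

After discarding events of arbitrarily small probability, we may argue along an arbitrary sequence of outcomes with three properties: all $o_p(1)$ terms above tend to $0$, $\Y$ is bounded, and $\Y(k_n)-\Y(k_n')\to0$ whenever $\X(k_n)-\X(k'_n)\to0$. We pass to subsequences freely.

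Suppose that $k_n\le\T$ and $I(k_n)=z_nn+O(1)$, where $z_n\to\Phi(\m)$ for some $\m\in\B$. By Lemmas~\ref{lem:tight} and~\ref{lem:chain}(ii), $\X$ can leave $Q$ only after $I/n$ has fallen a fixed amount below $\Phi(\m^0)$. Hence $k_n\le\T'$, and the same lemmas give $\X(k_n)\to\m$. Apply \eqref{eq:reduce} with $\x_n=\X(k_n)$. Substitute \eqref{eq:Aexact} and $\sqrt n(\Phi_n(\x_n)-z_n)=-Y_0(k_n)+o(1)$. Since $\pi(z_n)\to\m$, we obtain
\begin{equation}\label{eq:key}
\sqrt n\,\Delta_n(z_n)+Z_n(\pi(z_n))=-\sum_a\frac{\ell_{n,\ba}}{\lambda_{n,a}X_a(k_n)}\cdot\frac{A_a(k_n)}{\sqrt n}+o(1).
\end{equation}

If $I_n\ge y_nn$, take $k_n=\T$ and $z_n=I_n/n$. By Theorem~\ref{thm:limits}, $z_n$ converges to a point of $\Phi(\B)$. All $A_a(\T)$ vanish, so \eqref{eq:key} gives $\Theta_n\ge-o(1)$.

If $I_n<y_nn$ and $\Theta_n>\eps$, choose $z_n\ge y_n$ at which the left-hand side of \eqref{eq:key} exceeds $\eps$. Then $\liminf\Delta_n(z_n)\ge0$. Lemma~\ref{lem:chain}(iii), applied to a limit of the maximizers, gives $z_n\to\Phi(\m)$ with $\m\in\B$. The count $I(k)$ starts near $n\Phi(\one)$, where $\Phi(\one)>\Phi(\m)$. It decreases by at most one per step and ends below $z_nn$. So $I(k_n)=\lceil z_nn\rceil$ for some $k_n\le\T$. The right-hand side of \eqref{eq:key} is at most $o(1)$, a contradiction. This proves \eqref{eq:two}.

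The simple graph is treated in Appendix~\ref{pf:simple}.
\end{proof}

\begin{corollary}\label{cor:main}
Consider a nondegenerate sequence.
\begin{enumerate}[label=(\roman*)]
\item Suppose $\zeta(\m_*)<1$, and let $\m_{*,n}$ be the greatest fixed point of $\F_n$. Then $(I_n-n\Phi_n(\m_{*,n}))/\sqrt n$ converges in distribution to a centered normal variable with variance $\Sigma(\m_*,\m_*)/\theta(\m_*)^2$.
\item Suppose $\sqrt n(\F_n-\F)\to\bs b$ uniformly. If $y\ge y_1$, $y>\Phi(\m_-)$ and $y\notin\Phi(\B)$, then
\[
\prob(I_n\ge yn)\to\prob\Big(\max_{\m\in\B,\ \Phi(\m)>y}\big\{\bs\ell(\m)\cdot\bs b(\m)+Z(\m)\big\}>0\Big).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:chain}(iii), in both parts only levels $z_n$ approaching $\Phi(\B)$ contribute to the supremum.

(i) Here $\R=\{\m_*\}$, and we take $y_1<\Phi(\m_*)$. For large $n$ we have $\F_n(\n^\eps)\ge\n^\eps$, so $\m_{*,n}\ge\n^\eps$. Hence $\m_{*,n}\to\m_*$. With $\x_n=\m_{*,n}$, equation \eqref{eq:reduce} reads $\Delta_n(z_n)=\theta_n(\Phi_n(\m_{*,n})-z_n)$. So for $y=\Phi_n(\m_{*,n})+s/\sqrt n$, the supremum tends to $Z(\m_*)-\theta s$.

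(ii) Let $z_n\to\Phi(\m)>y$. Choose $\x_n$ with $\Phi_n(\x_n)=z_n$ on a fixed admissible path to $\m_-$. Then $\x_n\to\m$ and $\F(\x_n)\le\x_n$. By \eqref{eq:reduce}, $\sqrt n\,\Delta_n(z_n)\le\bs\ell(\m)\cdot\bs b(\m)+o(1)$, with equality for $z_n=\Phi_n(\m)$. So the supremum converges to the stated maximum, which has no atom at $0$ by Lemma~\ref{lem:positive}.
\end{proof}

\section{Contagion from Few Seeds}\label{sec:contagion}
It remains to consider an eigenvalue larger than $1$. With an irreducible Jacobian this can happen only when the seeds carry a vanishing fraction of the half-edges.

\begin{theorem}\label{thm:contagion}
Suppose that $\sum_cp_c|\bs d_c|^2<\infty$, that $\J(\m_*)$ is irreducible, and that $\zeta(\m_*)>1$. Then $\m_*=\one$. Suppose also that the number of half-edges at seeds tends to infinity in probability. Then, for some $\eps>0$, Theorem~\ref{thm:limits}(i) holds with $\R$ replaced by $\{\m\in\R:t(\m)\ge\eps\}$.

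In particular, let $\m'$ be a fixed point with $\zeta(\m')<1$, and suppose that the only fixed points $\m\ge\m'$ are $\m'$ and $\one$. Then $I_n/n\to\Phi(\m')$ in probability.
\end{theorem}
\begin{proof}See Appendix~\ref{pf:contagion}.\end{proof}

In this setting, the conjecture of \cite[Section 12]{MSLL} is therefore correct when the first fixed point with eigenvalue at most $1$ has eigenvalue smaller than $1$. We show next that it can fail when the eigenvalue equals $1$.

\section{Regular Degree Distributions}\label{sec:example}
Take two communities of equal size. Give every vertex two internal and two external half-edges, threshold $K=1$, and seeding probability $1/9$. Then $\F_n=\F$ and $\Phi_n=\Phi$. On the diagonal, $\F(x\one)=f(x)\one$, where
\[
f(x)=\tfrac89x^2(3-2x)=x-\tfrac{16}9x\big(x-\tfrac34\big)^2,\qquad\Phi(x\one)=\tfrac89(4x^3-3x^4).
\]
The largest coordinate $x$ of a fixed point satisfies $x\le f(x)$, so it is $0$ or $3/4$. By Lemma~\ref{lem:chain}(i), the only fixed points are $\m_*=\frac34\one$ and $\bs0$, and both are accessible along the diagonal.

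The matrix $\J(\m_*)$ is irreducible and doubly stochastic. Thus $\zeta(\m_*)=1$, $\bs\ell=\frac14\one$, $\theta=0$ and $w_a=\frac13$. At $\m_*$ we find $\Sigma_{\rm v}=\frac5{16}$ and $\Sigma_{\rm e}=\frac7{32}$, so $Z(\m_*)$ has variance $\frac3{32}$. Also $\Phi(\m_*)=\frac{21}{32}$. Taking $\x_n$ on the diagonal in \eqref{eq:reduce} gives $\Delta_n(z)\sim-\frac{16}{27}(z-\frac{21}{32})^2$ as $z\to\frac{21}{32}$.

Theorems~\ref{thm:limits} and~\ref{thm:main} now show that $I_n/n$ converges in distribution to a variable equal to $\frac{21}{32}$ or $0$, each with probability $\frac12$. Moreover, for $s\ge0$,
\[
\prob\big(I_n\ge\tfrac{21}{32}n+sn^{3/4}\big)\to\prob\big(Z(\m_*)>\tfrac{16}{27}s^2\big).
\]
The conjecture predicts $I_n/n\to\frac{21}{32}$, so it is false.

\begin{remark}
There can be any number of bottlenecks, even in one community. For distinct $x_1,\dots,x_q\in(0,1)$ and small $\eps$, the polynomial $f(x)=x-\eps x\prod_j(x-x_j)^2$ has $f'>0$ on $[0,1]$. Its Bernstein coefficients in a sufficiently high degree $d-1$ are therefore increasing and lie in $[0,1]$. So $f$ is the mean-field map of a $d$-regular graph with a mixture of thresholds and seeds, and $\R=\{x_1,\dots,x_q,0\}$.
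\end{remark}

\section{Open Problems}\label{sec:open}
\begin{enumerate}
\item What is the law of $I_n$ when $\J$ is reducible, or when a bottleneck lies on the boundary of the cube? Theorem~\ref{thm:limits} still gives the possible limits, but $\R$ need not be totally ordered. The case $\m_*=\one$, $\zeta(\one)=1$ is of particular interest.
\item Can the moment condition be weakened to uniform integrability of the squared degrees? The logarithm is used only in Appendix~\ref{pf:tight}. For degrees of infinite variance we do not expect a Gaussian law in general.
\end{enumerate}

\appendix
\section{Proofs of Theorems and Lemmas}

\subsection{Proof of Lemma \ref{lem:basic}}\label{pf:basic}
(i) Suppose not, and let $s$ be the last time with $\g(s)\ge\n$. Some coordinate has $\gamma_a(s)=\nu_a$ and later falls below $\nu_a$. Then $F_a(\g(s))\ge F_a(\n)>\nu_a=\gamma_a(s)$, contradicting admissibility.

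(ii) Compactness follows from the Arzel\`a--Ascoli theorem. If $\F(\n)\le\n$, every $\x$ on the segment from $\n$ to $\F(\n)$ has $\F(\x)\le\F(\n)\le\x$. So an admissible path ending at $\n$ extends, through the iterates $\F^r(\n)$, to the greatest fixed point below $\n$. Taking $\n=\one$ gives $\m_*\in\R$.

Apply the same construction to $(1-\eps)\F$ and let $\eps\downarrow0$. The points $\n^\eps$ increase to a fixed point $\m_-$ of $\F$, and the paths accumulate at an admissible path ending there. Finally, $F_a(\n^\eps)>\nu_a^\eps$ unless $\nu^\eps_a=0$. By (i), every admissible path stays above $\n^\eps$, hence above $\m_-$.

(iii) Let $\bs r=(\Id-\J(\m))^{-1}\one>\bs0$, and let $\n$ be the positive part of $\m-\eps\bs r$. Then $\F(\n)\ge\m-\eps\bs r+\eps\one-o(\eps)$. For small $\eps$, this gives $F_a(\n)>\nu_a$ whenever $\nu_a>0$. By (i), $\m_-\ge\n$. Let $\eps\downarrow0$.\qed

\subsection{Proof of Lemma \ref{lem:chain}}\label{pf:chain}
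(i) If $x_a=x'_a$, then $F_a(\x')\le x'_a=x_a\le F_a(\x)$. So $F_a$ is constant on the box $[\x,\x']$. One corner of the box is interior, so $x_b=x'_b$ for every $b$ with $J_{ab}>0$ in the open cube. Irreducibility gives $\x=\x'$.

(ii) Apply (i) at the first time a coordinate of the path equals that of $\m$. Every point of the path is then comparable with $\m$, and $\nabla\Phi(\m)>\bs0$ gives the remaining claims.

(iii) The iterates $\F^r(\n)$ increase to a fixed point $\n'$ with $\Phi(\n')\ge y_1$. So $\n'$ is interior, and so is $\x=\F^r(\n)$ for large $r$. An admissible path to $\m_-$ cannot stay strictly above $\x$, since that would give $\Phi(\m_-)>\Phi(\x)\ge\Phi(\n)$. By (i) it passes through $\x$. Hence $\x$ is an accessible fixed point, and $\x=\n'$. No column of $\J(\n')$ vanishes, so the only point below $\n'$ that $\F$ maps to $\n'$ is $\n'$ itself. Therefore $\n=\n'$.

(iv) Let $\bs r>\bs0$ be the right Perron--Frobenius vector. If $\zeta(\m)>1$, then $\F(\m+\eps\bs r)>\m+\eps\bs r$ for small $\eps$, and $\m$ is not accessible by Lemma~\ref{lem:basic}(i). If $\zeta(\m)<1$, then $\m=\m_-$ by Lemma~\ref{lem:basic}(iii).

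Equations \eqref{eq:mult} say that $(\bs\ell,\theta)\bs B=(\bs0,-1)$, where
\begin{equation}\label{eq:B}
\bs B=\begin{pmatrix}\J(\m)-\Id&-\one\\ \nabla\Phi(\m)&0\end{pmatrix}.
\end{equation}
To see that $\bs B$ is invertible, suppose $(\J-\Id)\bs u=\delta\one$ and $\nabla\Phi\cdot\bs u=0$. If $\zeta=1$, the left Perron--Frobenius vector shows that $\delta=0$. Then $\bs u$ is a multiple of $\bs r$, and so $\bs u=\bs0$. If $\zeta<1$, then $\bs u=-\delta(\Id-\J)^{-1}\one$, which forces $\delta=0$. This proves uniqueness and continuity.

For $\zeta=1$, the solution is the normalized left Perron--Frobenius vector with $\theta=0$. For $\zeta<1$, it is $\bs\ell=\theta\nabla\Phi\,(\Id-\J)^{-1}$ with $\theta>0$.\qed

\subsection{Proof of Theorem \ref{thm:ode}}\label{pf:ode}
A finite second moment makes $\F$ Lipschitz, which gives uniqueness. Suppose instead that $\m_*<\one$. Every solution satisfies
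\begin{equation}\label{eq:picard}
\g(s)=e^{-s}\one+\int_0^se^{-(s-u)}\F(\g(u))\,du .
\end{equation}
Whether $F_a(\n)<1$ depends only on the set $\{b:\nu_b<1\}$. By induction on $r$, if $F^r_a(\one)<1$ then $\gamma_a(s)<1$ for all $s>0$. Thus $\g(\eps)<\one$. If $\g'$ is another solution, $e^s(\g'(s)-\g(s+\eps))$ starts positive and is nondecreasing while it is nonnegative. So $\g'(s)\ge\g(s+\eps)$ for all $s$. Letting $\eps\downarrow0$ and exchanging the two solutions proves uniqueness.

Let $A=\sum_aA_a$. Reparametrize the process so that it stays in state $k$ for a time $1/A(k)$, and in state $\T$ forever. Fix $s_0$, and stop if a clock falls below $e^{-s_0}/2$. Until then, all $L_a$ are of order $n$ with high probability. The next increment of $\log M_a$ has conditional mean $-A_\ba/(A\,(L_a-1_{\{a=\ba\}}))$ and second moment $O(n^{-2})$. There are $O(n)$ steps, so Doob's inequality and Lemma~\ref{lem:lln} give
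\[
\log M_a(s)=-\int_0^s\Big(1-\frac{F_a(\M(u))}{M_a(u)}\Big)du+o_p(1),
\]
uniformly for $s\le s_0$ up to the stop. The integrand is at most $1$, so with high probability the stop does not occur. The paths are tight and every limit solves the ODEs. Hence $\M\to\g$ in probability, uniformly on $[0,s_0]$, and $\g$ is nonincreasing.

The Picard iterates of \eqref{eq:picard}, started from the constant $\one$, decrease to a solution and stay above $\m_*$. So $\g\ge\m_*$. The limit of $\g$ at infinity is a fixed point, hence equals $\m_*$. Since $\g>\bs0$, the function $t(\g(s))$ is strictly increasing until $\g$ reaches $\m_*$. The theorem now follows from $k/n=t(\M(k))+o_p(1)$, the monotonicity of $\M$, and Lemma~\ref{lem:lln}.\qed

\subsection{Proof of Lemma \ref{lem:repair}}\label{pf:repair}
We use one observation. If $F_\ba(\n)=0$, then $i_{c,\bs u}$ vanishes at all points below $\n$ for every class with $d_{c,a}>0$. Below $\n$, the functions $i_{c,\bs u}$ therefore do not depend on coordinate $a$.

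Let $s_a\le\infty$ be the first time at which $\gamma_\ba=0$, and put $\tilde\gamma_a(s)=\gamma_a(\min\{s,s_a\})$. Then $\tilde\g\ge\g$ and $\tilde\gamma_a\tilde\gamma_\ba=\gamma_a\gamma_\ba$. We show that $\tilde\g$ is admissible and has the same profile as $\g$, by induction over the intervals cut out by the times $s_a$.

Assume this up to the start $s'$ of an interval, and let $s$ be inside it. If $\tilde\gamma_a(s)\ne\gamma_a(s)$, then $s_a\le s'$ and $\tilde\gamma_\ba(s_a)=0$. Hence $F_\ba(\tilde\g(s_a))=0$. By the observation, the profiles at time $s$ agree. If $s_b\le s'$, then
\[
F_b(\tilde\g(s))\le F_b(\tilde\g(s_b))\le\tilde\gamma_b(s_b)=\tilde\gamma_b(s).
\]
Otherwise $\tilde\gamma_\bb(s)\ge\gamma_\bb(s)>0$. By \eqref{eq:h}, $\tilde\gamma_\bb F_b(\tilde\g)=\gamma_\bb F_b(\g)$, so $F_b(\tilde\g)\le F_b(\g)\le\gamma_b=\tilde\gamma_b$ at time $s$. Continuity covers the end of the interval.

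Let $\n$ be the endpoint of $\tilde\g$, and let $D=\{a:\nu_\ba=0\}$. Consider any $\n'\le\n$ that agrees with $\n$ outside $D$. By the observation, it has the same profile as $\n$. Take $b\notin D$. If $\nu_b=0$, then $F_b(\n')=0$. If $\nu_b>0$, the coordinates $b$ and $\bb$ are positive and are the same in $\n'$, in $\n$, and at the endpoint of $\g$. Then \eqref{eq:h} and the equality assumed at that endpoint give $F_b(\n')=\nu_b$. So all iterates $\F^r(\n)$ agree with $\n$ outside $D$. Their limit is accessible, as in Appendix~\ref{pf:basic}, and has the required profile.\qed

\subsection{Proof of Lemma \ref{lem:reduce}}\label{pf:reduce}
The maps $(\n,\delta)\mapsto(\F_n(\n)-\n-\delta\one,\Phi_n(\n))$ converge in $C^1$. The derivative of the limit at $(\m,0)$ is the invertible matrix \eqref{eq:B}. By the inverse function theorem, there are $(\n_n,\delta_n)\to(\m,0)$ with $\F_n(\n_n)-\n_n=\delta_n\one$ and $\Phi_n(\n_n)=z_n$.

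Let $\bar\J_n$ and $\overline{\nabla\Phi}_n$ be the averages of the derivatives of $\F_n$ and $\Phi_n$ over the segment from $\n_n$ to $\x_n$. Let $(\bs\ell_n,\theta_n)$ solve \eqref{eq:mult} with these averages. Then $(\bs\ell_n,\theta_n)\to(\bs\ell,\theta)$, and
\[
\bs\ell_n\cdot(\F_n(\x_n)-\x_n)-\delta_n=\bs\ell_n(\bar\J_n-\Id)(\x_n-\n_n)=-\theta_n(\Phi_n(\x_n)-z_n).
\]
This is \eqref{eq:reduce} with $\delta_n$ in place of $\Delta_n(z_n)$.

Clearly $\Delta_n(z_n)\ge\delta_n$. So every limit point $\n$ of the maximizers has $\F(\n)\ge\n$ and $\Phi(\n)=\Phi(\m)$, and it equals $\m$ by Lemma~\ref{lem:chain}. Apply the last display with $\x_n$ a maximizer. As $\bs\ell_n$ is a probability vector for large $n$, we get $\delta_n\ge\Delta_n(z_n)$.\qed

\subsection{Proof of Lemma \ref{lem:tight}}\label{pf:tight}
We use the bracketing central limit theorem \cite[Theorem 2.11.9]{VW} in the following form. Let $f_{n,v}$ be independent processes on the cube whose suprema satisfy Lindeberg's condition. Suppose $\sum_v\E|f_{n,v}(\n)-f_{n,v}(\n')|^2\to0$ uniformly as $|\n-\n'|\to0$. Suppose also that the cube has a partition into $N(\eps)$ cells on each of which
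\[
\sum_v\E\sup_{\n,\n'}|f_{n,v}(\n)-f_{n,v}(\n')|^2\le\eps^2,\qquad\text{where }\int_0^1\sqrt{\log N(\eps)}\,d\eps<\infty .
\]
Then the centered sum is asymptotically tight and equicontinuous.

Let $d_v$ be the total degree of $v$. The term of $v$ in $\bs G_n$ has size at most $(1+d_v)/\sqrt n$, so Lindeberg's condition holds. On a cell of side $\delta$, this term is constant except with probability at most $d_v\delta$. Splitting at $d_v=\delta^{-1/2}$, the moment condition gives
\[
\frac1n\sum_v(1+d_v)^2\min\{1,d_v\delta\}=O\big(\log^{-2}(1/\delta)\big).
\]
Thus $\log N(\eps)=O(1/\eps)$, and the theorem applies to $\bs G_n$.

Given $\mathcal G$, each $\xi_a$ is a partial sum process of $O(n)$ independent centered exponentials with weights $O(n^{-1/2})$. Also $|k-k'|=O(n|\X(k)-\X(k')|)$. The fourth moment criterion shows that $\xi_a$ is bounded in probability and asymptotically equicontinuous. In particular, $\M-\X=O_p(n^{-1/2})$ uniformly. By \eqref{eq:exact},
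\[
\Y=\bs G_n(\M)+\sqrt n\,\big(\bs g_n(\M)-\bs g_n(\X)\big).
\]
Since $\bs g_n\to\bs g$ in $C^1$, this gives \eqref{eq:Y} and the claims about $\Y$.

As $A_a\ge0$ and $R_n=o(n)$, equation \eqref{eq:Aexact} and its version after time $\T$ show that limits of the polygon are admissible. Suppose the active half-edges run out for the second time. Then every coordinate of $\F_n(\X(\T'))-\X(\T')$ is at least a positive multiple of $R_n/n$, minus $O_p(n^{-1/2})$. By the choice of $R_n$, we get $\F(\X(\T'))>\X(\T')$ with high probability. Lemma~\ref{lem:basic}(i) then gives $\X(\T')\le\m_-\le\m^0$. Otherwise $\X(\T')\notin Q$. In neither case does a limit path stay strictly above $\m^0$, so it passes through all of $\B$ by Lemma~\ref{lem:chain}(ii).\qed

\subsection{Proof of Lemma \ref{lem:positive}}\label{pf:positive}
We first construct an admissible path to $\m$ containing a segment on which all coordinates move and $\F(\g)<\g$. Follow an admissible path to an interior point $\n>\m_*$ close to $\m_*$. This point is not fixed, so some coordinate is \emph{slack}, meaning $F_b(\n)<\nu_b$. Lowering the slack coordinates slightly preserves admissibility and their slack. It also makes $a$ slack whenever $J_{ab}>0$ for a slack $b$. By irreducibility, finitely many such moves make all coordinates slack. Now move a little in the direction $-\one$, staying above $\m_*$. Then follow the iterates of $\F$ to $\m_*$, and continue to $\m$.

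Call this path $\g$. Put $\tau_a=-\log\gamma_a$ and $u_a=\kappa_a/(\lambda_a\gamma_a\gamma_\ba)$. Write $\Sigma_{\rm v},\Sigma_{\rm e}$ for the values at $(\m,\m)$. By \eqref{eq:path}, $\Sigma_{\rm e}=\sum_a\int\kappa_au_a\,d\tau_a>0$.

Run a single vertex of class $c$ along $\g$. Its half-edges of type $a$ are hit independently with hazard $d\tau_a$. Let $N_a$ be the compensated count of such hits occurring while the vertex is inactive, and put $U_c=\sum_a\int u_a\,dN_a$. Then $\E U_c=0$. By \eqref{eq:h} and the choice of the path,
\[
\sum_cp_c\,\E U_c^2=\sum_a\int u_a^2\,\lambda_a\gamma_aF_\ba(\g)\,d\tau_a
<\sum_a\int u_a^2\,\lambda_a\gamma_a\gamma_\ba\,d\tau_a=\Sigma_{\rm e}.
\]
Multiplying the hazards by $1+\eps u_a$ replaces the endpoint $\mu_a$ by $\mu_a\exp(-\eps\int u_a\,d\tau_a)$. The variable $W_c$ vanishes unless the vertex stays inactive. On that event, the derivative of the likelihood ratio at $\eps=0$ is $U_c$. Differentiating the mean of $W_c$ and using \eqref{eq:kappa}, we get
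\[
\sum_cp_c\Cov(W_c,U_c)=-\sum_a\kappa_a\int u_a\,d\tau_a=-\Sigma_{\rm e}.
\]
The Cauchy--Schwarz inequality now gives $\Sigma_{\rm e}^2\le\Sigma_{\rm v}\sum_cp_c\E U_c^2$, and hence $\Sigma_{\rm v}>\Sigma_{\rm e}$.

For the second claim, use continuity to cover $\B$ by finitely many sets $\B_j\ni\m^j$ on which $\rho_j(\m):=\Sigma(\m,\m^j)/\Sigma(\m^j,\m^j)\ge\frac12$. The process $Z-\rho_jZ(\m^j)$ is independent of $Z(\m^j)$. Given this process, $\sup_{\B_j}(\beta+Z)$ is either $-\infty$ or increases in $Z(\m^j)$ with slope at least $\frac12$. It therefore lies in $[-\eps,\eps]$ with probability $O(\eps)$. Sum over $j$.\qed

\subsection{Proof of Theorem \ref{thm:main} for Simple Graphs}\label{pf:simple}
Fix $y_n\ge y_1$. Let $\mathcal A_n=\{I_n\ge y_nn\}$, and let $q_n$ be the Gaussian probability in the theorem. The moment condition implies that the maximum degree satisfies $d_{\max}=o(\sqrt n)$.

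Condition on a bounded number of specified pairs of half-edges being matched. The other half-edges are then matched uniformly. Delete the specified edges, and either make all their endpoints seeds or make them permanently inactive. The resulting two values of $I_n$ bracket the conditioned one. Both modified models are nondegenerate with the same limit $p$.

The modifications change $\F_n$ and $\Phi_n$ by $O(d_{\max}/n)=o(n^{-1/2})$. In \eqref{eq:reduce}, take for $\x_n$ the point that Lemma~\ref{lem:reduce} provides for a modified model. This shows that $\Delta_n(z_n)$ changes by $o(n^{-1/2})$ whenever $z_n$ approaches $\Phi(\B)$. As in the proof of the theorem, other levels either do not contribute or send both probabilities to $1$. By Lemma~\ref{lem:positive} and the multigraph case, the conditional probability of $\mathcal A_n$ is $q_n+o(1)$. The specified pairs may vary arbitrarily with $n$, so this estimate is uniform in them.

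Let $N$ be the number of loops plus the number of pairs of parallel non-loop edges. Summing over sets of $r$ such defects, we obtain for each fixed $r$
\[
\E\Big[\binom Nr1_{\mathcal A_n}\Big]=(q_n+o(1))\,\E\binom Nr,\qquad\E\binom Nr=\frac{(\E N)^r}{r!}+o(1).
\]
The second formula is the classical factorial moment computation (see \cite[Chapter 7]{Hofstad} and \cite{Janson14}). Here $\E N=O(1)$ because the second moments are bounded, and sets of defects that share a vertex contribute $o(1)$ because $d_{\max}=o(\sqrt n)$. The Bonferroni inequalities give
\[
\prob(\mathcal A_n,\,N=0)=q_ne^{-\E N}+o(1),\qquad\prob(N=0)=e^{-\E N}+o(1).
\]
Hence $\prob(\mathcal A_n\mid N=0)=q_n+o(1)$.\qed

\subsection{Proof of Theorem \ref{thm:contagion}}\label{pf:contagion}
If $\mu_{*,b}<1$ and $J_{ab}(\m_*)>0$, then $\mu_{*,a}=F_a(\m_*)<1$. By irreducibility, either $\m_*=\one$ or $\m_*<\one$. In the second case, moving slightly up from $\m_*$ along the Perron--Frobenius vector gives a point with $\F(\n)\ge\n$. Its iterates increase to a fixed point greater than $\m_*$, which is impossible. So $\m_*=\one$. Every class with $p_c>0$ and $\bs d_c\ne\bs0$ then has $\alpha_c=0$, and the seeds carry $o(n)$ half-edges. Moreover,
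\[
J_{ab}(\one)=\sum_{c:K_c=0}\frac{p_cd_{c,\ba}}{\lambda_a}\big(d_{c,b}-1_{\{b=\ba\}}\big).
\]
Keep finitely many terms of this sum, so that the resulting matrix is irreducible with eigenvalue $\zeta^0>1$ and right eigenvector $\bs r>\bs0$. Put $V(k)=\sum_ar_aA_a(k)$.

By uniform integrability, during the first $2\eps n$ steps the active vertices carry at most $\eta n$ half-edges, where $\eta\to0$ as $\eps\to0$. Consider a step whose source has type $a$. Its partner is active with probability $O(\eta)$. For each retained class $c$, the partner lies at an inactive vertex of class $c$ with probability at least $p_cd_{c,\ba}/\lambda_a-O(\eta)$. That vertex is then activated, and contributes $d_{c,b}-1_{\{b=\ba\}}$ active half-edges of each type $b$.

So the increment of $V$ dominates a bounded variable with conditional mean at least $(\zeta^0-1)r_a-O(\eta)$. For small $\eps$, this is bounded below by a positive constant. Hence, for some $\rho>0$, $e^{-\rho V}$ is a supermartingale up to time $\min\{\T,2\eps n\}$. Since $V(\T)=0$,
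\[
\prob(\T\le2\eps n)\le\E e^{-\rho V(0)}\to0 .
\]
As $\T/n=\frac12\sum_a(\lambda_{n,a}-L_a(\T)/n)$, the first claim follows from Theorem~\ref{thm:limits}(i). For the last claim, Lemma~\ref{lem:basic}(iii) gives $\R\subseteq\{\m',\one\}$, and $t(\one)=0$.\qed

\end{document}
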